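# Sum rules and a Chern-number bound on the edge gain of bosonic Bogoliubov-de Gennes systems with conserved magnetization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of lattice bosons coupled by pairing that conserves magnetization. Ling and Kain's criterion for such a system to be a topological amplifier is that an unconventional commutator $K$ between hopping and pairing vanishes, which generic disorder violates. We prove that edge amplification needs only $\|K\|<c\delta$, where $c$ is the smallest singular value of the pairing and $2\delta$ is the width of a window in the bulk gap. For weak pairing and large perimeter $P$, the summed growth rate of the edge modes, averaged over the onsite potential, is to leading order at least $(1-\|K\|/c\delta)^2|C|c^2P/4v$. Here $C$ is the Chern number and $v$ is the maximal lattice velocity. No symmetry is assumed, the disorder may exceed the pairing by any factor, and the constant $1/4$ is optimal. For purely chiral edges the averaging interval can be arbitrarily short. The proof rests on sum rules for the growth rates, which also give a converse to the commutator criterion. We exhibit a honeycomb model whose bulk stays stable while its edge amplifies, for every finite-range disorder below an explicit threshold.

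## I. Introduction

A Chern number guarantees edge modes for as long as disorder leaves the bulk gap open [1,2]. In a bosonic system, pairing can make these modes grow exponentially while the bulk remains stable. Such topological amplifiers have been proposed for atoms [3,4], photons [5] and magnons [6]. It is natural to ask whether the amplification is as robust as the modes that carry it.

Galilo, Lee and Barnett [4] solved a time-reversal-symmetric example. Ling and Kain [7,8] traced its bulk stability to the vanishing of a commutator $K$ between the number-conserving and pairing parts of the Bogoliubov-de Gennes (BdG) Hamiltonian. They also showed that the stable bulk of their honeycomb model has Haldane's Chern number [8]. Peano et al. [5] protected the bulk by separating particle and hole bands in energy. Peano and Schulz-Baldes [9] proved a bulk-boundary correspondence for disordered, thermodynamically stable systems and gave scenarios with unstable boundary states. Other work treats gain in disordered dissipative chains [10] and boundary zero modes without stability assumptions [11].

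We know of no lower bound on the growth rates of a disordered Chern edge with $K\ne0$. The difficulty is that the pairing may be far weaker than the disorder and yet far stronger than the level spacing. One can then expand neither about $K=0$ nor about an isolated level crossing. The purpose of this work is to obtain such a bound by treating the onsite potential as a complex variable.

Section II defines the model. Section III derives sum rules for the growth rates. Section IV combines them with the Chern number to give our main result, Theorem 3, and then treats chiral edges and bulk stability. Section V applies the results to the honeycomb lattice, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Model: Hamiltonian and gain

### A. The sub-Hamiltonian

When magnetization is conserved, the field $(\hat b_\uparrow,\hat b_\downarrow^\dagger)$ evolves under
$$
H(q)=\begin{pmatrix}h_1+q&B\\-B^\dagger&-h_2-q\end{pmatrix}.\tag{1}
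$$
Here $h_1,h_2$ are Hermitian matrices of equal size, $B$ is the pairing, and $q$ is the uniform onsite potential. This is the sub-Hamiltonian $H_\Uparrow$ of Ref. [8]. A full bosonic BdG Hamiltonian is the special case $h_2=h_1^*$, $B=B^T$. The unconventional commutator is
$$
K=h_1B-Bh_2.\tag{2}
$$

Let $b=\|B\|$, $\eta=1\oplus(-1)$ and $A=h_1\oplus h_2$. We write
$$
M=\eta(H-E)=M_0+V,\qquad M_0=A+q-E\eta,\qquad V=\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix}.\tag{3}
$$
The matrix $M$ is Hermitian for real $q$ and $E$.

For real $q$, sums over $n$ run over the unstable eigenvalues $E_n=x_n+i\gamma_n$, $\gamma_n>0$, with algebraic multiplicity. The anti-Hermitian part of $H$ has norm $b$, so $\gamma_n\le b$. We call $\sum_n\gamma_n$ the *gain*. The two *frequencies* of mode $n$ are $x_n-q$ and $-x_n-q$. They are the energies at which it resonates with $h_1$ and $h_2$.

### B. The model with open boundaries

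The bulk Hamiltonians $h_1^\infty,h_2^\infty$ act on $\ell^2(\mathbb Z^2)\otimes\mathbb C^\nu$, have range $r$, and need not be periodic. Their spectra are $\Sigma_1,\Sigma_2$.

The sample $\Omega$ is a block of $L\times L$ cells, with perimeter $P=4L$. Its Hamiltonians $h_1,h_2$ are the restrictions to $\Omega$, plus arbitrary Hermitian boundary terms of range $r$ in the outer $r$ layers. All these operators have norm at most $U$. We fix $v>0$ with $\|[h_1,X_{1,2}]\|\le v$, where $X_1,X_2$ are the cell coordinates.

Let $J$ be an open interval of length $2\delta$ that avoids $\Sigma_1\cup\Sigma_2$. Let $C$ be the Chern number of the spectrum of $h_1^\infty$ below $J$, defined with disorder as an index [2]. The *edge gain* $G_J(q)$ is the sum of those $\gamma_n$ whose two frequencies both lie in $J$. It vanishes unless $-q\in J$.

These modes are indeed edge modes when $B$ is the restriction of a finite-range operator of norm at most $b$. Suppose both frequencies are at a distance $d\ge2b$ from the bulk spectra. The bulk operator $M^\infty$ then has an inverse of norm at most $2/d$, whose kernel decays exponentially by the Combes-Thomas estimate [12]. Since $M^\infty$ maps the eigenvector to a vector supported at the boundary, the eigenvector decays exponentially into the sample.

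## III. Sum rules for the growth rates

In this section $h_1$, $h_2$ and $B$ need no spatial structure. We denote the levels of $h_1,h_2$ by $\omega_{1i},\omega_{2j}$ and the matrix elements of $B$ between them by $B_{ij}$. Then $K_{ij}=(\omega_{1i}-\omega_{2j})B_{ij}$.

### A. Exact sum rules and a converse to the commutator criterion

**Theorem 1.** *For pairing of any strength,*
$$
\int_{\mathbb R}dq\sum_n\gamma_n=\frac\pi2\operatorname{Tr}B^\dagger B,\tag{4}
$$
$$
\int_{\mathbb R}dq\sum_n\gamma_n\Big(x_n^2-\frac{\gamma_n^2}{3}\Big)=\frac\pi8\Big[\operatorname{Tr}K^\dagger K-\operatorname{Tr}(B^\dagger B)^2\Big].\tag{5}
$$

*Proof.* For nonreal $q$ and real $E$, $M$ is invertible, so $H(q)$ has no real eigenvalue. For large $|q|$, half of the eigenvalues lie within $\|A\|+b$ of $q$ and the rest lie near $-q$. By continuity from $q=\pm i\infty$, the first group continues to the eigenvalues on the same side of the real axis as $q$.

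The sum $S_k(q)$ of their $k$th powers is therefore analytic outside a bounded real interval, and $S_k(q^*)=S_k(q)^*$. It is bounded near that interval, and $\operatorname{Im}S_k(q+i0)=\sum_n\operatorname{Im}E_n^k$. Cauchy's theorem gives
$$
\int dq\sum_n\operatorname{Im}E_n^k=-\pi s_k,\tag{6}
$$
where $s_k$ is the coefficient of $1/q$ in the expansion of $S_k$ at infinity.

Put $E=q+z$. The Schur complement and the argument principle give
$$
S_k=\operatorname{Tr}(h_1+q)^k-\frac{k}{2\pi i}\oint(q+z)^{k-1}\operatorname{Tr}\ln(1+T)\,dz,
$$
where $T=(z-h_1)^{-1}B(2q+z+h_2)^{-1}B^\dagger$ and the contour is a fixed large circle. The term linear in $T$ is
$$
-k\sum_{ij}|B_{ij}|^2\frac{(q+\omega_{1i})^{k-1}}{2q+\omega_{1i}+\omega_{2j}}.
$$
For $k=1$ no other term contributes, so $s_1=-\frac12\operatorname{Tr}B^\dagger B$. For $k=3$ this term contributes $-\frac38\operatorname{Tr}K^\dagger K$. For the remaining terms we use
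$$
(q+z)T=(z-h_1)^{-1}B\Big[\frac12+\frac{z-h_2}{4q}+O(q^{-2})\Big]B^\dagger
$$
and extract the coefficient of $1/z$ at infinity. The quadratic term contributes $\frac38\operatorname{Tr}(BB^\dagger)^2$. The $1/q$ part of the cubic term is $O(z^{-3})$ and integrates to zero. Higher terms are $O(q^{-2})$. Since $\operatorname{Im}E_n^3=3x_n^2\gamma_n-\gamma_n^3$, Eq. (6) gives both identities. ∎

Averaging growth rates by analytic continuation is the idea behind the Herman-Avila-Bochi formula [13]. Imaginary parts of eigenvalues of Hermitian pencils also appear as densities in the work of Stahl and of Heinävaara [14].

Ling and Kain noted that $K$ is the off-diagonal block of $H^2$ [7]. This gives
$$
2|x_n|\gamma_n\le\|K\|,\tag{7}
$$
so $K=0$ excludes instabilities with $x_n\ne0$. Theorem 1 supplies the converse. If $B\neq0$, dividing Eq. (5) by Eq. (4) shows that for some $q$ there is an unstable mode with
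$$
4x_n^2\ge\frac{\operatorname{Tr}K^\dagger K-\operatorname{Tr}(B^\dagger B)^2}{\operatorname{Tr}B^\dagger B}.\tag{8}
$$
When $K\ne0$, the right side becomes positive once $B$ is scaled down. Hence *$K=0$ if and only if all unstable eigenvalues are purely imaginary for every $q$ and every overall pairing amplitude.* Amplification requires much less than this.

### B. A local sum rule

The sums in Theorem 1 scale with the area of a sample. To isolate the edge we need an error that does not count bulk states.

**Theorem 2.** *Let $J$ be a bounded open interval and $F\in C_c^\infty(J\times J)$ be real. There are $b_0,a>0$, depending only on $F$ and $J$, with the following property. If $h_1$ and $h_2$ together have $N$ levels in $J$ and $b\le b_0$, then*
$$
\Big|\int dq\sum_n\gamma_nF(x_n-q,-x_n-q)-\frac\pi2\sum_{ij}|B_{ij}|^2F(\omega_{1i},\omega_{2j})\Big|\le aNb^4.\tag{9}
$$

The proof is in Appendix A. The second term has the form of Fermi's golden rule for pair creation. The estimate does not involve the level spacing, the size of the matrices, or the levels outside $J$.

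## IV. The model without time-reversal symmetry: edge gain

### A. A lower bound from the Chern number

We return to the samples of Sec. II B. The following consequence of the quantized edge current [2] is proved in Appendix B.

**Lemma.** *We have $N\le2\nu rP$. For $0\le f\in C_c^\infty(J)$,*
$$
\operatorname{Tr}f(h_1)\ge\frac{|C|P}{2\pi v}\int f-a_f,\tag{10}
$$
*where $a_f$ depends only on $f,r,\nu,U,v$.*

**Theorem 3.** *Fix $0\le\varepsilon<\delta$ and $\zeta>0$. There are $b_0,a>0$, depending only on $\zeta,\varepsilon,\delta,r,\nu,U,v$, with the following property. Let $B$ be any pairing matrix on the sample with smallest singular value $c$, norm $b\le b_0$, and*
$$
\|K\|\le\varepsilon c.\tag{11}
$$
*Then*
$$
\frac1{2\delta}\int G_J(q)\,dq\ \ge\ \frac{|C|c^2P}{4v}\Big[\Big(1-\frac\varepsilon\delta\Big)^2-\zeta\Big]-a(b^4P+c^2).\tag{12}
$$

*Proof.* Shift the energies and $q$ so that $J=(-\delta,\delta)$, and take $\varepsilon<\delta'<\delta$. For each level $i$,
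$$
\sum_j|B_{ij}|^2\ge c^2,\qquad\sum_j(\omega_{1i}-\omega_{2j})^2|B_{ij}|^2\le\varepsilon^2c^2.
$$
If $|\omega_{1i}|<\delta'$, Chebyshev's inequality gives
$$
\sum_{j:\,|\omega_{2j}|\le\delta'}|B_{ij}|^2\ge c^2f_0(\omega_{1i}),\qquad f_0(\omega)=\Big[1-\frac{\varepsilon^2}{(\delta'-|\omega|)^2}\Big]_+.
$$
We set $f_0=0$ outside $(-\delta',\delta')$. Then $\int f_0=2(\delta'-\varepsilon)^2/\delta'$.

In Theorem 2 choose $0\le F\le1$ with $F=1$ on $[-\delta',\delta']^2$. For any smooth $0\le f\le f_0$ we obtain
$$
\int G_J\,dq\ge\frac\pi2c^2\operatorname{Tr}f(h_1)-aNb^4.
$$
Choose $\delta'$ and $f$ so that $\int f\ge2\delta[(1-\varepsilon/\delta)^2-\zeta]$, and apply the Lemma. ∎

If $C\ne0$ and $b/c$ is bounded, the right side of Eq. (12) is at least a positive multiple of $c^2P$ for all $c\le c_0$ and $L\ge L_0$. The thresholds $c_0$ and $L_0$ are independent of each other and of the disorder realization.

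For uniform pairing, condition (11) reads $\|h_1-h_2\|\le\varepsilon<\delta$. The tolerance to time-reversal breaking is thus set by the gap, however weak the pairing. The theorem also applies to each subinterval of $J$ longer than $2\varepsilon$.

The constant $1/4$ cannot be raised. Take $B=c$ and let both species follow the Qi-Wu-Zhang model [15],
$$
\sin k_1\,\sigma_x+\sin k_2\,\sigma_y+(1-\cos k_1-\cos k_2)\sigma_z.
$$
It has $|C|=v=1$ and edge dispersion $\pm\sin k$, so the density of edge levels at zero energy is $P/2\pi$. Each level $\omega$ contributes $[c^2-(\omega+q)^2]_+^{1/2}$ to the gain. The left side of Eq. (12), divided by $c^2P$, tends to $1/4$ when $L\to\infty$, $c\to0$ and $\delta\to0$ in turn.

Some average over $q$ is also necessary. When $h_1=h_2$ and $B=c$ is below half a level spacing, the sample is stable for $-q$ midway between those two levels.

### B. Purely chiral edges

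Theorem 3 allows flat or backward-moving edge branches. In their absence, the averaging interval can be much shorter than the disorder strength.

Let $h^\infty$ be periodic, with the closure of $J$ in a gap. We call its edges *purely chiral* in $J$ if there are $\mu,v_0>0$ such that each of its four half-plane restrictions $\hat h$ satisfies
$$
i[\hat h,X]+\mu(\hat h-\omega)^2\ge v_0,\qquad\omega\in J.\tag{13}
$$
Here $X$ is the suitably oriented coordinate along the edge. This is a Mourre estimate [16]. By compactness in the edge momentum, it holds when all branches on a given edge have nonzero velocities of one sign throughout the closure of $J$.

Fix a compact interval $Q$ with $-Q\subset J$. Fix a smooth cutoff $0\le g\le1$ with $g(0)=1$, such that $\pm x-q\in J$ for $x\in\operatorname{supp}g$ and $q\in Q$. Let $h$ be the restriction of $h^\infty$ to $\Omega$.

**Theorem 4.** *Assume Eq. (13). Let $B=c$ and $h^\infty_{1,2}=h^\infty+W_{1,2}$, with no boundary terms, where $W_{1,2}$ have range $r$ and norm at most $w$. There are $w_0,c_0,a>0$ such that, for $w\le w_0$, $c\le c_0$ and every smooth probability density $f$ supported in $Q$,*
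$$
\limsup_{L\to\infty}\frac1P\Big|\int dq\,f(q)\sum_n\gamma_ng(x_n)-\frac\pi2c^2\operatorname{Tr}f(-h)\Big|\le ac^2(w+c).\tag{14}
$$
*The constants do not depend on $f$ or $W_{1,2}$.*

The proof is in Appendix C. By the Lemma, the edge gain per unit length of a large sample is then at least $c^2[|C|/4v-a(w+c)]$ on average over *any* fixed interval in $Q$. Disorder changes it by a relative amount of order $w$, even when $w/c$ is large. The value $c^2/4v$ agrees with the Zakharov-Shabat trace identity for two linear branches in a continuum [17].

### C. Bulk stability

Bulk stability can be secured without symmetry by separating the particle and hole bands [5,9,18]. We include the short argument. Let $B$ be the restriction of a bulk operator of range $r$ and norm at most $b$.

**Proposition.** *If*
$$
\operatorname{dist}\big(-q,\tfrac12(\Sigma_1+\Sigma_2)\big)>b,\tag{15}
$$
*the infinite lattice has real spectrum. If in addition $b$ is below a threshold independent of $L$, the sample has only $O(P)$ unstable modes.*

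*Proof.* Nonreal spectrum would contain a nonreal approximate eigenvalue $E$. Since $\eta H$ is Hermitian, the two components of its approximate eigenvectors have asymptotically equal norms. The rows of Eq. (1) then give $\operatorname{dist}(E-q,\Sigma_1)\le b$ and $\operatorname{dist}(-E-q,\Sigma_2)\le b$. Together these contradict Eq. (15).

Next choose a real polynomial $p$ with $p\ge2$ on $\Sigma_1+q$ and $p\le-2$ on $-\Sigma_2-q$. For small $b$, the Hermitian operator $\eta p(H^\infty)$ is at least $1$. The form $\eta p(H)$ is therefore positive on vectors that vanish in a boundary layer of fixed width. It is zero on the sum of the unstable generalized eigenspaces, because that space is invariant and $\eta$-neutral. The dimension of that space is thus at most the number of orbitals in the layer. ∎

These $O(P)$ modes may include hybrids of an edge state of one species with a bulk state of the other. Theorem 3 does not count such hybrids.

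## V. The honeycomb lattice

### A. The model of Ling and Kain

At Haldane phase $\phi=\pi/2$, the model of Ref. [8] has $h_1=h_2=h$ and $B=c$, where $h$ is the Haldane Hamiltonian. Let $(-\Delta,\Delta)$ be its gap in a phase with $|C|=1$.

Add independent finite-range perturbations of norm at most $w$ to the two species. Then $\delta=\Delta-w$ and $\varepsilon=2w$, so Theorem 3 gives edge amplification whenever
$$
w<\Delta/3.\tag{16}
$$
This covers spin-dependent onsite disorder, bond disorder, and an interval of phases $\phi\ne\pi/2$.

The staggered pairing $\bar c+c'\sigma_z$ of Ref. [8] also has $K\ne0$, with $\|K\|\le6|t_1c'|$ in the clean lattice. Its edge amplifies at weak pairing if $6|t_1c'|<(\bar c-|c'|)\Delta$.

For zero staggered potential, $m=0$, the zigzag branch computed in Ref. [8] crosses zero with nonzero slope. Theorem 4 therefore applies in a window about zero.

At $m=0$, however, the upper band contains $[|t_1|,3|t_1|]$, so Eq. (15) fails throughout the gap. Disorder may then destabilize the bulk too, at rates limited by Eq. (7).

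### B. An amplifier with a disorder-proof bulk

Third-neighbor hopping $t_3$ flattens the Haldane bands [19] and removes this overlap. Take $m=0$, $\phi=\pi/2$, $t_1=2$, $t_2=1$ and $t_3=-1$.

Let $z_1,z_2,z_3$ be the Bloch phases of the three nearest-neighbor bonds, so that $z_1z_2z_3=1$. The structure factors are $\Gamma=z_1+z_2+z_3$ and $\Lambda=z_1/z_2+z_2/z_3+z_3/z_1$. Third neighbors contribute $\sum_lz_l^{-2}=\Gamma^{*2}-2\Gamma$. Up to signs, the Bloch Hamiltonian has off-diagonal element $4\Gamma-\Gamma^{*2}$ and diagonal elements $2\operatorname{Im}\Lambda$.

The discriminant of $z^3-\Gamma z^2+\Gamma^*z-1$ equals $-4(\operatorname{Im}\Lambda)^2$, which gives
$$
4(\operatorname{Im}\Lambda)^2=27-18|\Gamma|^2-|\Gamma|^4+8\operatorname{Re}\Gamma^3.
$$
Adding $|4\Gamma-\Gamma^{*2}|^2$, we find the band energies
$$
\omega_\pm=\pm\sqrt{27-2|\Gamma|^2},\qquad3\le|\omega_\pm|\le3\sqrt3.\tag{17}
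$$
Along the path $t_3=-s$, $0\le s\le1$, the off-diagonal element $(2+2s)\Gamma-s\Gamma^{*2}$ vanishes only at $\Gamma=0$, because $|\Gamma|\le3$. There $\operatorname{Im}\Lambda\ne0$. The gap stays open, so $|C|=1$.

Now let $B=c\le0.1$, and add arbitrary perturbations of range $r$ and norm at most $0.2$ to each species. The set $\frac12(\Sigma_1+\Sigma_2)$ avoids $[1.3,2.8)$. Take $J=(1.4,2.7)$, so that $\delta=0.65$, $\varepsilon=0.4$ and $(1-\varepsilon/\delta)^2=25/169>1/7$. For every such disorder:

1. The bulk is stable for all $q$ with $-q\in J$.
2. For all small $c$ and large $L$, the edge gain averaged over these $q$ is at least $c^2P/28v$.

## VI. Conclusion

We have replaced the condition $K=0$ for edge amplification by the open condition $\|K\|<c\delta$, and have shown that the Chern number bounds the gain from below. The exact sum rules identify the stronger property that $K=0$ characterizes: all unstable eigenvalues are purely imaginary at every potential and pairing amplitude.

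Our bounds concern linear growth rates averaged over $q$, and they assume a spectral gap. We have not computed the weak-pairing thresholds, and we do not claim that the range $\varepsilon<\delta$ is the largest possible.

## Appendix A: Proof of Theorem 2

Take $J=(-\delta,\delta)$ and put $\psi(q,x)=F(x-q,-x-q)$. Choose $\rho>0$ with $\operatorname{supp}F\subset[-\delta+4\rho,\delta-4\rho]^2$, and assume $b\le\rho$. Write $E=x+iy$. Implied constants depend only on $F$ and $J$.

**1. Removing the bulk.** Let $\tilde A$ be $A$ with its $N$ eigenvalues in $J$ moved to $\delta$. Tildes denote quantities built from $\tilde A$. For $(q,x_0)\in\operatorname{supp}\psi$ and $|x-x_0|<2\rho$, we have $\|\tilde M^{-1}\|\le1/\rho$. In this strip,
$$
D(E)=\frac{\det M}{\det\tilde M}=\det[1+(A-\tilde A)\tilde M^{-1}]
$$
is analytic, its zeros are the eigenvalues of $H(q)$, and $|D|\le(1+2\delta/\rho)^N$. At $E=x_0+2i\rho$ we also have $\|M^{-1}\|\le1/\rho$, so $|D|^{-1}$ obeys the same bound there.

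Jensen's formula now shows that $D$ has $O(N)$ zeros in any fixed compact part of the strip. By Harnack's inequality, $\ln|D|$ is there a sum of $O(N)$ terms $\ln|E-E_j|$ and a harmonic function of size $O(N)$. The same holds for $D_0$, the value of $D$ at $B=0$. Finitely many strips cover the support. Hence $u=\ln|D/D_0|$ satisfies
$$
\int_{\operatorname{supp}\psi(q,\cdot)}|u(q,x+iy)|\,dx=O(N),\qquad0\le y\le2\rho.\tag{A1}
$$

**2. Green's identity.** Let $\chi$ be smooth, equal to $1$ on $[0,\rho]$ and to $0$ beyond $2\rho$. For $y\ge0$ define
$$
\Phi=\chi(y)\Big[y\psi-\frac{y^3}{3!}\partial_x^2\psi+\frac{y^5}{5!}\partial_x^4\psi\Big].
$$
Its Laplacian in $E$ satisfies $\nabla^2\Phi=O(y^5)$. Extending $\Phi$ by zero to $y<0$ adds a line density $\psi$ on the real axis to the Laplacian. Real zeros do not contribute to Green's identity, since $\Phi$ vanishes at them, and all zeros of $D_0$ are real. Therefore
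$$
\int dq\sum_n\Phi(q,E_n)=\mathcal L[u],\tag{A2}
$$
where
$$
2\pi\mathcal L[u]=\lim_{\kappa\downarrow0}\iint\psi\,u(q+i\kappa,x)\,dq\,dx+\int dq\int_{y>0}u\,\nabla^2\Phi\,d^2E.\tag{A3}
$$
The limit is justified because, for real $x$, $u$ is a finite signed sum of terms $\ln|q+i\kappa+e|$ with $e$ real and bounded. We call the two parts of Eq. (A3) the line term and the area term.

**3. Expansion in the pairing.** Put $R_0=M_0^{-1}$ and $M_\lambda=M_0+\lambda V$. Integrate $\partial_\lambda\ln\det M_\lambda=\operatorname{Tr}VM_\lambda^{-1}$ and iterate the resolvent identity. Odd powers of $VR_0$ are traceless. Wherever $M_\lambda$ and $\tilde M_\lambda$ are invertible for $0\le\lambda\le1$, we obtain $u=\operatorname{Re}(u_2+u_4)$ with
$$
u_2=-\tfrac12\operatorname{Tr}[(VR_0)^2-(V\tilde R_0)^2],\qquad u_4=-\int_0^1\lambda^3\operatorname{Tr}(Y_\lambda-\tilde Y_\lambda)\,d\lambda,
$$
where $Y_\lambda=(VR_0)^3VM_\lambda^{-1}$.

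The two differences have rank at most $2N$ and $4N$. Let $\sigma=\operatorname{Im}q>0$ when $E$ is real, and $\sigma=y\ge2b$ when $q$ is real. In either case all inverses have norm at most $2/\sigma$, so
$$
u_2=O(Nb^2/\sigma^2),\qquad u_4=O(Nb^4/\sigma^4).\tag{A4}
$$
The bound on $u_2$ holds for all $y>0$.

**4. The second-order term.** We have $\frac12\operatorname{Tr}(VR_0)^2=\sum_{ij}|B_{ij}|^2g_{ij}$, where
$$
g_{ij}=\frac1{(\omega_{1i}+q-E)(\omega_{2j}+q+E)}.
$$
Set $\xi_1=\omega_{1i}+q-x$ and $\xi_2=\omega_{2j}+q+x$, so that $dq\,dx=\frac12d\xi_1d\xi_2$. The function $g_{ij}$ is harmonic for $y>0$. Green's identity therefore turns its area term into $-\iint\psi\,g_{ij}(q,x+i0)\,dq\,dx$. The boundary values are tensor products of distributions in $\xi_1$ and $\xi_2$, and
$$
2\pi\mathcal L[g_{ij}]=\frac12\iint\psi\Big[\frac1{\xi_1+i0}-\frac1{\xi_1-i0}\Big]\frac{d\xi_1\,d\xi_2}{\xi_2+i0}.
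$$
Taking the real part gives $\operatorname{Re}\mathcal L[g_{ij}]=-\frac\pi2F(\omega_{1i},\omega_{2j})$. The levels of $\tilde A$ lie outside $J$ and contribute nothing. Thus
$$
\mathcal L[\operatorname{Re}u_2]=\frac\pi2\sum_{ij}|B_{ij}|^2F(\omega_{1i},\omega_{2j}).\tag{A5}
$$

**5. The remainder.** Consider the area term of $u-\operatorname{Re}u_2$. By Eq. (A4), the region $y\ge2b$ contributes $O(Nb^4)$. By Eqs. (A1) and (A4), the rest contributes
$$
O\Big(\int_0^{2b}y^5N(1+b^2/y^2)\,dy\Big)=O(Nb^6).
$$

For the line term we use the standard estimate for boundary values of analytic functions [20]. Let $I(\kappa)=\iint\psi\,u_4(q+i\kappa,x)\,dq\,dx$. By analyticity in $q$, derivatives in $\kappa$ can be moved onto $\psi$. Hence $I^{(l)}(\kappa)=O(Nb^4\kappa^{-4})$ for $l\le6$. Expand $I$ and $I'$ to fourth order about $\kappa=\rho$. The kernel $(t-\kappa)^4$ in the integral remainder cancels the singularity $t^{-4}$, so
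$$
|I(\kappa)|+|I'(\kappa)|=O(Nb^4),\qquad0<\kappa\le\rho.\tag{A6}
$$

**6. Replacing $\Phi$.** The difference $\Phi(q,E_n)-\gamma_n\psi(q,x_n)$ is $O(\gamma_n^3)$ on $\operatorname{supp}\psi$ and zero elsewhere. By step 1, only $O(N)$ eigenvalues contribute at each $q$. This proves Eq. (9) with error $O(Nb^3)$.

Apply this weaker result to a test function $F_1\ge0$ equal to $1$ on $\operatorname{supp}F$, reducing $b_0$ if necessary. Since $\sum_j|B_{ij}|^2\le b^2$, it gives $\int dq\sum_n\gamma_nF_1=O(Nb^2)$. Using $\gamma_n^3\le b^2\gamma_n$ now improves the error to $O(Nb^4)$. ∎

## Appendix B: Proof of the Lemma

Take $J=(-\delta,\delta)$. The outer $r$ layers contain at most $\nu rP$ orbitals. If $h_1$ had more levels than this in $J$, some nonzero combination $\Psi$ of their eigenvectors would vanish on these layers. Then $\|h_1^\infty\Psi\|=\|h_1\Psi\|<\delta\|\Psi\|$, contradicting the bulk gap. The same applies to $h_2$.

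For Eq. (10) we use the theorem of Elbau and Graf [2]. Let $\hat h$ be the restriction of $h_1^\infty$ to a half-plane with edge along $X_1$, plus a bounded finite-range boundary term. Let $\chi_\ell$ project onto $X_1>\ell$. Then
$$
\operatorname{Tr}f(\hat h)\,i[\hat h,\chi_\ell]=\pm\frac C{2\pi}\int f,\tag{B1}
$$
with the sign fixed by orientation. Orbitals are accommodated by stacking them normal to the edge.

We also need locality. If two bounded Hermitian operators of range $r$ agree within distance $d$ of a cell, the matrix elements of $f$ at that cell differ by $O(d^{-k})$ for every $k$. This follows by approximating $f$ with a polynomial of degree proportional to $d/r$. Since $f(h_1^\infty)=0$, the elements of $f(h_1)$ and $f(\hat h)$ at depth $d$ are $O(d^{-k})$.

Assign each cell of $\Omega$ to a nearest side, and let $\Theta$ project onto the triangle belonging to the bottom side. Give $\hat h$ the boundary term of the sample on that side. If the cut $\ell$ is at distance $d_\ell$ from the nearest corner, then
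$$
\operatorname{Tr}f(h_1)\,\Theta\,i[h_1,\chi_\ell]\,\Theta=\pm\frac C{2\pi}\int f+O\big((1+d_\ell)^{-2}\big).
$$
Indeed, bonds deeper than $d_\ell/2$ contribute negligibly both here and in Eq. (B1). On the other bonds, locality lets us replace $h_1$ by $\hat h$.

Summing over the cuts turns $[h_1,\chi_\ell]$ into $[h_1,X_1]$. Since $f(h_1)\ge0$,
$$
v\operatorname{Tr}\Theta f(h_1)\Theta\ge\frac{|C|L}{2\pi}\int f-O(1).
$$
Adding the four triangles proves Eq. (10). ∎

## Appendix C: Proof of Theorem 4

Use $\psi=f(q)g(x)$ in Appendix A. The area estimate in step 5 and the first estimate in step 6 contain no $q$ derivatives. Their error is $O(Pc^3)$, independently of $f$. It remains to bound the line term of $u_4$ and the dependence of Eq. (A5) on $W=W_1\oplus W_2$.

**1. Boundary traces.** Consider products $Y=V_1R_1\cdots V_kR_k$ with $k\le4$. Each $V_l$ is $V$ or $W$. Each $R_l$ is an inverse $M_\lambda^{-1}$ built with disorder $sW$, where $s,\lambda\in[0,1]$. Put
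$$
\Pi=\prod_l\|V_l\|,\qquad\tau(Y)=\operatorname{Tr}Y-\operatorname{Tr}(1_\Omega Y^\infty1_\Omega).
$$
By the resolvent identity, $Y-1_\Omega Y^\infty1_\Omega$ has rank $O(P)$. So does $\tilde Y-1_\Omega Y^\infty1_\Omega$, whose trace we call $\tau(\tilde Y)$. The bulk and tilde inverses are bounded on the support of $\psi$, so
$$
\tau(Y)=O(P\Pi\sigma^{-k}),\qquad\tau(\tilde Y)=O(P\Pi).\tag{C1}
$$
If only $\lambda=0$ occurs, the first bound holds for all $y>0$.

We claim that, for real $E$ and $\operatorname{Im}q=\kappa\in(0,\rho]$,
$$
|\tau(Y)|\le\Pi(aP+a_\kappa),\tag{C2}
$$
where $a$ is independent of $\kappa$ and neither constant depends on $L$.

**2. Proof of Eq. (C2).** On a half-plane write $M_\lambda=Z+i\kappa$ with $Z$ Hermitian. For small $w$ and $c$, Eq. (13) gives $i[Z,X]+\mu Z^2\ge v_0/2$. Define, through its matrix elements,
$$
M(\theta)=e^{\theta X}M_\lambda e^{-\theta X}=Z+i\kappa+i\theta\,(i[Z,X])+O(\theta^2).
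$$
For a unit vector $\Psi$ and $\theta\ge0$, put $t=\|M(\theta)\Psi\|$. Then $\|Z\Psi\|\le t+O(\theta)$, and
$$
t\ge\operatorname{Im}\langle\Psi,M(\theta)\Psi\rangle\ge\kappa+\theta(v_0/2-2\mu t^2)-O(\theta^2).
$$
Since $t$ is bounded, there is a $\theta_0>0$, independent of $\kappa$, such that $t\ge\kappa/2+\theta v_0/8$ on $[0,\theta_0]$. The operator $M(0)$ is invertible, so by continuity $M(\theta)$ is invertible on this interval. At $\theta_0$ its inverse is bounded uniformly in $\kappa$. For small $\theta_0$, the gap gives the same conclusion in the bulk.

The diagonal elements of the deformed product $Y(\theta)$ are analytic near $[0,\theta_0]$. They are constant for imaginary $\theta$, hence independent of $\theta$. We evaluate them at $\theta_0$. The Combes-Thomas estimate and the resolvent identity show that the half-plane and bulk values at depth $d$ differ by $O(\Pi e^{-\alpha d})$, with $\alpha>0$ and the constant independent of $\kappa$. Summing over the four triangles of Appendix B gives $aP\Pi$.

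The same argument at $\theta=0$ compares the sample with the half-plane of the nearest side. The difference decays exponentially with the distance to the second-nearest side, with constants depending on $\kappa$. Its sum over $\Omega$ is at most $a_\kappa\Pi$. This proves Eq. (C2).

**3. The line term.** We have $\operatorname{Tr}(Y_\lambda-\tilde Y_\lambda)=\tau(Y_\lambda)-\tau(\tilde Y_\lambda)$. Equations (C1) and (C2) give $|I(\kappa)|\le c^4(aP+a_\kappa)$, with constants independent of $f$. Equation (A6) gives $|I(\kappa)-I(0^+)|\le a_f\kappa Pc^4$. Letting $L\to\infty$ and then $\kappa\to0$ yields $\limsup|I(0^+)|/P\le ac^4$.

**4. Dependence on disorder.** Equation (A5) equals $-\frac12\operatorname{Re}\mathcal L[\tau((VR_0)^2)]$, because $\mathcal L$ annihilates the bulk term, which is analytic across the real axes.

Replace $W$ by $sW$ and differentiate in $s$. This gives two products with $k=3$ and $\Pi\le c^2w$. By Eq. (C1), their area terms are $O(Pc^2w)$. Their line terms are treated as in step 3, with Eq. (C1) supplying the analog of Eq. (A6). Integrating over $s$, we find that disorder changes Eq. (A5) by at most $ac^2wP+o(P)$.

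At $W=0$, Eq. (A5) equals $\frac\pi2c^2\operatorname{Tr}f(-h)$. This proves Eq. (14). ∎

## References

[1] F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).

[2] P. Elbau and G. M. Graf, Commun. Math. Phys. **229**, 415 (2002), Theorem 1; J. Kellendonk, T. Richter and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002).

[3] R. Barnett, Phys. Rev. A **88**, 063631 (2013).

[4] B. Galilo, D. K. K. Lee and R. Barnett, Phys. Rev. Lett. **115**, 245302 (2015).

[5] V. Peano, M. Houde, F. Marquardt and A. A. Clerk, Phys. Rev. X **6**, 041026 (2016).

[6] D. Malz, J. Knolle and A. Nunnenkamp, Nat. Commun. **10**, 3937 (2019).

[7] H. Y. Ling and B. Kain, Phys. Rev. A **104**, 013305 (2021).

[8] H. Y. Ling and B. Kain, arXiv:2110.03139.

[9] V. Peano and H. Schulz-Baldes, J. Math. Phys. **59**, 031901 (2018).

[10] C. C. Wanjura, M. Brunelli and A. Nunnenkamp, arXiv:2010.14513.

[11] M. Ughrelidze, L. Viola and E. Cobanera, arXiv:2607.01334; A. Gardin, E. Cobanera and G. C. Tettamanzi, arXiv:2612.04660.

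[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] A. Avila and J. Bochi, Israel J. Math. **131**, 125 (2002); C. Sadel, arXiv:1307.8414.

[14] H. R. Stahl, Acta Math. **211**, 255 (2013); O. Heinävaara, arXiv:2310.03227.

[15] X.-L. Qi, Y.-S. Wu and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

[16] E. Mourre, Commun. Math. Phys. **78**, 391 (1981); J. Fröhlich, G. M. Graf and J. Walcher, Ann. Henri Poincaré **1**, 405 (2000).

[17] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972); for random coupling, see P. Kazakopoulos and A. L. Moustakas, Phys. Rev. E **78**, 016603 (2008).

[18] S. Albeverio, A. K. Motovilov and A. A. Shkalikov, Integr. Equ. Oper. Theory **64**, 455 (2009).

[19] Y.-F. Wang, Z.-C. Gu, C.-D. Gong and D. N. Sheng, Phys. Rev. Lett. **107**, 146803 (2011).

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 3.1.
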